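\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{statement}{Statement}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}

\title{A sharp regularity criterion for the Volterra lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which real initial data generate solutions of the Volterra lattice without singularities on the time axis. If the data do not vanish and grow at most as $|n|^\gamma$ with $\gamma<1/3$, then such a solution exists exactly when they have constant sign or are 2-periodic. On the half-line, the data may grow as $o(n^{1/2})$, and the sign must be constant. Both exponents are optimal: borderline alternating solutions are built from the Hastings--McLeod transcendent and from the error function. As a corollary, we prove the description of regular solutions of the P$_5$ and P$_3$ reductions which Adler and Shabat found numerically.
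\end{abstract}

%-------------------------------------------------------------------------------
\section{Introduction}

Let the initial data of the Volterra lattice
\begin{equation}\label{ut}
 u'_n=u_n(u_{n+1}-u_{n-1}),\qquad n\in\Integer,
\end{equation}
be positive and bounded. Then the Lax operator is self-adjoint, its norm is conserved and the solution exists for all $t$, see e.g.\ \cite{Teschl}. For the closely related Toda lattice, this has been extended to growing data \cite{Aggarwal,KXZ}. If the signs differ, the norm is no longer conserved. In the finite non-periodic Toda lattice this always leads to a singularity \cite{KY,GS}. The infinite lattice is more subtle, since it does have regular solutions of variable sign, for example the stationary ones with $u_{n+2}=u_n$.

Adler and Shabat \cite{AS} met this problem while studying a reduction of (\ref{ut}) to the Painlev\'e equations P$_5$ and P$_3$. Their numerical experiments indicated that a solution of their family is regular exactly when its initial data have constant sign. They also wrote down a sign-changing regular solution which grows linearly in $n$, and left open the question of a criterion for general data \cite[Remark 2]{AS}. Recently, Adler and Suleimanov \cite{ASu} gave numerical evidence for regular solutions of the P$_4$ reduction which alternate on a half-line and grow as $|n|^{1/2}$. We are not aware of an earlier proof of a criterion for the infinite lattice, even for bounded data.

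In this paper we obtain such a criterion, with optimal growth exponents and with no constraint imposed on the solution. It is formulated in Section \ref{s:criterion}, where the problem is reduced to a Toda chain which behaves like an elliptic equation in $n$ and $t$. Section \ref{s:estimates} shows that a positive solution of this chain which exists for all $t$ is controlled by its Cauchy data. Section \ref{s:half} treats solutions which alternate on a half-line. Section \ref{s:line} contains the main step, a Liouville theorem on the whole line.

In Section \ref{s:HM}, the exponent $1/3$ is shown to be optimal by means of the P$_2$ equation. Section \ref{s:P5} applies the criterion to the solutions from \cite{AS}.

%-------------------------------------------------------------------------------
\section{The criterion and the Toda chain}\label{s:criterion}

A real solution of (\ref{ut}) is called \emph{regular} if $u_n\in C^1(\Real)$ for every $n$. No uniformity in $n$ is required. The functions $u_n$ are then smooth, and each of them keeps its sign, because $u_n(t)=u_n(0)\exp\int_0^t(u_{n+1}-u_{n-1})\,dt$. Zeros of the initial data cut the lattice into independent parts, so it suffices to consider one part.

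\begin{statement}[regularity criterion]\label{st:main}
Let $I\subset\Integer$ be an interval, $u_n(0)\ne0$ for $n\in I$ and $u_n(0)=0$ for $n\notin I$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $I$ is finite;
\item[\rm(ii)] $I$ is a half-line and $u_n(0)=o(|n|^{1/2})$;
\item[\rm(iii)] $I=\Integer$ and $u_n(0)=O(|n|^\gamma)$ for some $\gamma<1/3$.
\end{itemize}
A regular solution with these data exists if and only if either all $u_n(0)$, $n\in I$, have the same sign, or $I=\Integer$ and $u_{n+2}(0)=u_n(0)$ for all $n$. The assertion becomes false if $o$ is replaced by $O$ in {\rm(ii)}, or if $\gamma=1/3$ is allowed in {\rm(iii)}.
\end{statement}

Case (i) is known \cite{KY,GS} and is included for completeness. We begin with sufficiency. The 2-periodic data give stationary solutions, and negative data are reduced to positive ones by the change $u_n(t)\to-u_n(-t)$. For positive data we use approximation by finite lattices, as was done for the Toda lattice in \cite{Aggarwal}. Throughout, $C$ denotes positive constants which may change from line to line.

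\begin{statement}\label{st:positive}
If $0\le u_n(0)\le K_0\sqrt{1+|n|}$, then a regular solution exists. For bounded data it can be taken bounded.
\end{statement}
\begin{proof}
Replace $u_n(0)$ by $0$ for $|n|>R$. The resulting finite system is solvable for all $t$, since $u_n\ge0$ and $\sum u_n$ is conserved. It has the Lax form $L'=[A,L]$, where the nonzero entries are
\[
 L_{m,m+1}=L_{m+1,m}=\sqrt{u_m},\qquad A_{m,m+2}=-A_{m+2,m}=\tfrac12\sqrt{u_mu_{m+1}}.
\]
Let $K(t)=\max_m u_m(t)/\sqrt{1+|m|}$. Fix $n,t$ and solve $\xi'=A\xi$ with $\xi(t)=e_n$. The norms of $\xi$ and $L\xi$ are conserved. For $Y^2=\sum(1+|m|)\xi_m^2$, the Cauchy--Schwarz inequality gives
\[
 |(Y^2)'|\le CK\sum\sqrt{1+|m|}\,\xi_m^2\le CKY,\qquad
 u_n(t)\le\|L(t)e_n\|^2=\|L(0)\xi(0)\|^2\le CK_0Y(0).
\]
Since $Y(t)=\sqrt{1+|n|}$, it follows that $K(t)\le CK_0\bigl(1+|\int_0^tK|\bigr)$. By Gronwall's lemma, $K$ is bounded on compact intervals, uniformly in $R$. The Arzel\`a--Ascoli theorem yields a subsequence $R\to\infty$ along which the solutions converge to a regular one. Finally, $u_n(t)\le\|L(0)\|^2\le4\sup_m u_m(0)$.
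\end{proof}

To prove necessity, we use the classical substitution \cite{KM}
\[
 v_n=-u_{2n}u_{2n+1},\qquad p_n=u_{2n-1}+u_{2n},
\]
which maps (\ref{ut}) to the Toda chain
\begin{equation}\label{toda}
 v'_n=v_n(p_{n+1}-p_n),\qquad p'_n=v_{n-1}-v_n.
\end{equation}
This chain is invariant under shifts of $n$ and $t$, the reflection $(v_n,p_n)\to(v_{-n},-p_{1-n})$ and the scaling $(v_n,p_n)\to(\lambda^2v_n(\lambda t),\lambda p_n(\lambda t))$, $\lambda\ne0$. The sign of each $v_n$ does not depend on $t$, and wherever $v_n>0$ we have
\begin{equation}\label{ell}
 (\log v_n)''+\Delta v_n=0,\qquad \Delta v_n:=v_{n+1}-2v_n+v_{n-1}.
\end{equation}

Suppose that a regular solution of (\ref{ut}) has two neighbouring components of opposite sign. After renumbering, $v_0>0$. Let $J\ni0$ be the maximal interval on which $v_n>0$. We consider in turn the cases when $J$ is finite, a half-line or $\Integer$. From now on, solutions of (\ref{toda}) are defined for all real $t$. The first tool is a barrier of Keller--Osserman type, which is infinite at the ends of a time interval.

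\begin{statement}\label{st:wall}
Let $v_n>0$ for $0<n<N$, and let $v_0\le\mu_0$, $v_N\le\mu_1$ for $|t|\le T$, where $\mu_0,\mu_1\ge0$. Then
\[
 v_n(0)\le h_n:=\mu_0+\frac{\mu_1n}{N}+\frac{5n(N-n)}{T^2},\qquad 0\le n\le N.
\]
\end{statement}
\begin{proof}
Put $g=(1-t^2/T^2)^{-2}$. Then $(\log g)''\le8g/T^2$, while $\Delta h_n=-10/T^2$. The ratio $v_n/(h_ng)$ attains a maximum $m$ on the set $0<n<N$, $|t|<T$. If $m>1$, then $v_n\le mh_ng$ holds for $n=0,N$ as well, and at the maximum point
\[
 0=(\log v_n)''+\Delta v_n\le(8-10m)g/T^2<0.
\]
Hence $m\le1$.
\end{proof}

Taking $\mu_0=\mu_1=0$ and $T\to\infty$, we see that \emph{$J$ cannot be finite}.

%-------------------------------------------------------------------------------
\section{A priori estimates}\label{s:estimates}

The scaling singles out the boxes
\[
 Q(N,M)=\{(n,t)\in\Integer\times\Real:\ |n|\le N,\ |t|\le N/\sqrt M\}.
\]
All constants in this section are absolute. The first estimate adapts the Courant--Lebesgue lemma \cite{Courant} to equation (\ref{ell}). Denote $F(v)=\log(1+\log(1+v))$.

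\begin{statement}\label{st:osc}
Let $N\ge8$ and
\begin{equation}\label{mean}
 v_n>0,\qquad \int_{|t|\le N/\sqrt M}v_n\,dt\le2N\sqrt M\qquad\text{for } |n|\le N.
\end{equation}
Then $v_n\le CM$ in $Q(N/8,M)$, and for $1\le k\le N/8$ the oscillation of $F(v_n/M)$ in $Q(k,M)$ is at most $C/\sqrt{\log(N/k)}$.
\end{statement}
\begin{proof}
By scaling, assume $M=1$. Set
\[
 \varphi(v)=\frac{\log(1+v)}{1+\log(1+v)},\qquad
 \Phi(v)=\int_0^v\frac{\varphi(z)}{z}\,dz,\qquad \Psi(v)=\int_0^v\varphi(z)\,dz.
\]
Then $0\le\Phi,\Psi\le v$ and $F_v^2=\varphi_v/(1+v)$. The function $D(y,z)=\Psi(y)-\Psi(z)-\varphi(z)(y-z)$ is nonnegative, and the Cauchy--Schwarz inequality gives
\[
 D(y,z)+D(z,y)=(\varphi(y)-\varphi(z))(y-z)\ge(F(y)-F(z))^2.
\]
Write $F_n=F(v_n)$. Equation (\ref{ell}) implies
\[
 \Phi(v_n)''+\Delta\Psi(v_n)\ge(F'_n)^2+D(v_{n+1},v_n)+D(v_{n-1},v_n).
\]
Multiply this by $\chi(n/N)\chi(t/N)$, where $\chi\ge0$ is a fixed smooth function, equal to $1$ on $[-\frac34,\frac34]$ and supported in $[-\frac78,\frac78]$. Sum, integrate and move the second derivatives and differences onto the cutoff. By (\ref{mean}),
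\begin{equation}\label{energy}
 \sum_n\int(F'_n)^2dt+\sum_n\int(F_{n+1}-F_n)^2dt\le C,
\end{equation}
where all points involved range over $Q(3N/4,1)$.

On a rectangle $|n|\le j$, $|t|\le\tau$ with integer $j\le N$, the extreme values of $v_n$ are attained on the boundary. Indeed, by (\ref{ell}), the function $\log v_n+\varepsilon t^2$ has no interior maximum and $\log v_n-\varepsilon t^2$ has no interior minimum, for any $\varepsilon>0$. Let $\omega$ be the oscillation of $F_n$ in $Q(k,1)$. For $k\le j\le N/2$ and $j\le\tau\le j+1$, it does not exceed the variation of $F_n$ along the boundary of this rectangle. Therefore
\[
 \frac{\omega^2}{j}\le C\sum_\pm\Bigl(\int_{-j-1}^{j+1}(F'_{\pm j})^2dt
 +\sum_{n=-j}^{j-1}\bigl(F_{n+1}(\pm\tau)-F_n(\pm\tau)\bigr)^2\Bigr).
\]
Integrate over $\tau\in[j,j+1]$ and sum over $j$. The right-hand side is bounded by (\ref{energy}), and $\sum1/j\ge\frac13\log(N/k)$. This proves the estimate of $\omega$. Finally, (\ref{mean}) shows that $v_0\le8$ at some point of $Q(N/8,1)$. Taking $k=N/8$, we find that $F_n$, and hence $v_n$, is bounded in this box.
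\end{proof}

Notice that (\ref{mean}) holds if $0<v_n\le M$ in $Q(N,M)$. Letting $N\to\infty$, we conclude that \emph{a bounded positive solution of (\ref{ell}) on $\Integer\times\Real$ is constant}.

The next estimate uses the Cauchy data only. The Cauchy problem for (\ref{ell}) is of elliptic type, so it is essential here that the solution is already known to exist.

\begin{statement}\label{st:Cauchy}
There is a constant $C_1$ with the following property. Let $N\ge8$ be an integer, and let $0<v_n(0)\le M$, $p_n(0)^2\le M$ for $|n|\le3N$. Then $v_n\le C_1M$ in $Q(N/8,C_1M)$.
\end{statement}
\begin{proof}
Assume $M=1$ and put $T=N/48$. By (\ref{toda}), there is a potential $P_n(t)$ such that
\[
 P'_n=v_n,\qquad P_{n-1}-P_n=p_n,\qquad P_0(0)=0.
\]
It satisfies the equation $P''_n+P'_n\Delta P_n=0$. For $|n|\le3N$, it increases in $t$ and $|P_n(0)|\le3N$. We compare it with the functions
\begin{equation}\label{h}
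 h_n=\lambda\frac{(n-n_1)(n_2-n)}{t_*-t},\qquad
 h''_n+h'_n\Delta h_n=2\lambda(1-\lambda)\frac{(n-n_1)(n_2-n)}{(t_*-t)^3}.
\end{equation}

First take $\lambda=\frac12$, $n_1=N$, $n_2=3N$, $t_*=2T$, and minimize $P_n-h_n$ over $N\le n\le3N$, $0\le t\le T$. Since $h_{2N}(0)=12N$, the minimum is at most $-9N$. Since $P_n\ge-3N$, we have $h_n\ge6N$ at the minimum point, so that $N<n<3N$ there. If $0<t<T$ at this point, then $P'_n=h'_n>0$, $P''_n\ge h''_n$ and $\Delta P_n\ge\Delta h_n$, which contradicts (\ref{h}). If $t=0$, then $v_n(0)\ge h'_n=h_n/(2T)\ge144$, which contradicts the assumption. Thus $t=T$, and $P_n(T)\le24N-9N$. We have found $n_+\in(N,3N)$ such that $P_{n_+}\le15N$ on $[0,T]$. In the same way we find $n_-\in(-3N,-N)$ such that $P_{n_-}\le15N$ on $[0,T]$.

Now take $\lambda=2$, $n_1=n_-$, $n_2=n_+$, $t_*=T$. We claim that $P_n-h_n\le15N$ for $n_-\le n\le n_+$, $0\le t<T$. This is true for $n=n_\pm$ and for $t=0$. For the other $n$, the difference tends to $-\infty$ as $t\to T$. An interior maximum is impossible, because the right-hand side of (\ref{h}) is now negative. This proves the claim, and therefore
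\[
 \int_0^{T/2}v_n\,dt=P_n(T/2)-P_n(0)\le18N+36N^2/T<2000N,\qquad |n|\le N.
\]
Reversing time, we obtain the same bound on $[-T/2,0]$. Hence (\ref{mean}) holds with $M=2000^2$, and it remains to apply Statement \ref{st:osc}.
\end{proof}

%-------------------------------------------------------------------------------
\section{Alternating solutions on the half-line}\label{s:half}

Let $J$ be a half-line. Up to a shift and a reflection, it is the set $n\ge1$.

\begin{statement}\label{st:half}
Let $v_0\le0$ and $v_n>0$ for $n\ge1$. Then, for all integers $N\ge8$,
\[
 M:=\max_{N\le n\le7N}\bigl(v_n(0)+p_n(0)^2\bigr)\ge Nv_1(0)/C,
\]
with an absolute constant $C$.
\end{statement}
\begin{proof}
Statement \ref{st:Cauchy}, centred at $n=4N$, gives $v_{4N}\le C_1M$ for $|t|\le T=N/(8\sqrt{C_1M})$. Statement \ref{st:wall} on the segment $0\le n\le4N$, with $\mu_0=0$, then yields
\[
 v_1(0)\le\frac{C_1M}{4N}+\frac{20N}{T^2}\le\frac{CM}{N}.\qedhere
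\]
\end{proof}

In cases (ii) and (iii) of Statement \ref{st:main} we have $v_n(0)+p_n(0)^2=o(|n|)$. Consequently, \emph{$J$ cannot be a half-line}.

The growth rate $n^{1/2}$ is attained by a member of the well-known error function family of solutions of P$_4$ \cite{BCH}. Let
\[
 I_{-1}=e^{-t^2},\qquad I_k=\frac1{k!}\int_{-\infty}^t(t-s)^ke^{-s^2}ds,\quad k\ge0.
\]
These functions are positive, $I'_k=I_{k-1}$ for $k\ge0$, and $2kI_k=2tI_{k-1}+I_{k-2}$ for $k\ge1$. Put
\[
 u_{2k}=-2kI_k/I_{k-1},\qquad u_{2k+1}=I_{k-1}/I_k,\qquad k\ge0,
\]
so that $u_0=0$. The recurrence means that $u_{2k-1}+u_{2k}=-2t$ for $k\ge1$, and (\ref{ut}) follows by logarithmic differentiation. This solution is regular and alternating. Its initial data are
\[
 u_{2k+1}(0)=-u_{2k+2}(0)=\frac{2\Gamma(k/2+1)}{\Gamma((k+1)/2)}\sim\sqrt{2k}.
\]
Thus, $o$ cannot be replaced by $O$ in (ii).

%-------------------------------------------------------------------------------
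\section{Alternating solutions on the whole line}\label{s:line}

The case $J=\Integer$ is harder, because there is no boundary at which $v_n\le0$. We will show that an unbounded solution is relatively small along a ray parallel to the $t$ axis. This ray serves as a boundary for an argument of Phragm\'en--Lindel\"of type. The barrier is constructed on the slit plane $\Omega=\Real^2\setminus\{x=0,\ s\le0\}$.

\begin{statement}\label{st:V}
For every $q>1$ there is a smooth positive function $V(x,s)$ on $\Omega$, nondecreasing in $s$ and in $|x|$, such that
\begin{gather}
\label{V1}
 (\log V)_{ss}+V_{xx}<0,\qquad V\le C\bigl(|s|^{1/q}+|x|^{2/(2q+1)}\bigr),\\
\label{V2}
 V\ge100|x|^{2/(q+1)}\ \text{ for } |x|\le1,\ s\ge-1,\qquad V>1\ \text{ for } s\ge\tfrac14.
\end{gather}
\end{statement}
\begin{proof}
Let $\kappa=(q+1)^2/(8q^2)<\frac12$, and define $U(x,s)>0$ on $\Omega$ by the equation
\[
 s=\vartheta(x,U):=U^q-\kappa x^2U^{-q-1}.
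\]
Since $\vartheta_U>0$, this function is smooth and has the required monotonicity. Implicit differentiation gives
\[
 -\vartheta_U^3\bigl((\log U)_{ss}+U_{xx}\bigr)
 =\frac{\vartheta_U+U\vartheta_{UU}}{U^2}+\vartheta_{xx}\vartheta_U^2
  -2\vartheta_{xU}\vartheta_x\vartheta_U+\vartheta_{UU}\vartheta_x^2.
\]
With $z=\kappa x^2U^{-2q-1}$, the right-hand side equals
\[
 U^{q-3}\Bigl(q^2(1-2\kappa)+\bigl(8\kappa q^2-(q+1)^2\bigr)z+2\kappa(q^2-1)z^2\Bigr).
\]
The coefficient of $z$ vanishes, so this expression is positive. Moreover, either $U^q\le2|s|$ or $U^{2q+1}\le2\kappa x^2$. Hence $V=\Lambda U(x/\sqrt\Lambda,s)$ satisfies (\ref{V1}) for any fixed $\Lambda>0$. The defining equation also shows that $V\ge\Lambda s^{1/q}$ for $s>0$, and that
\[
 V\ge\min\bigl(\Lambda,\ (\kappa\Lambda^qx^2/2)^{1/(q+1)}\bigr)\qquad\text{for } s\ge-1.
\]
This gives (\ref{V2}) for large $\Lambda$.
\end{proof}

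\begin{statement}\label{st:decay}
Let $v_n>0$ solve (\ref{ell}) on $\Integer\times\Real$, and let $0<\delta<1/3$. There exist $\theta\in(0,1)$ and $M_0,N_0>0$ such that, for $M\ge M_0$ and $N\ge N_0$,
\[
 v_n\le M\ \text{ in } Q(N,M)\quad\Longrightarrow\quad
 v_n\le\theta^{2\delta}M\ \text{ in } Q(\theta N,\theta^{2\delta}M).
\]
\end{statement}
\begin{proof}
Fix $q>1$ such that $\delta(2q+1)<1$, and take $V$ from Statement \ref{st:V}. We will choose a small $\theta$ with $\theta^{1-\delta}<\frac14$, then a small $\sigma>0$, and then $M_0,N_0$. Denote
\[
 T=N/\sqrt M,\qquad x=n/N,\qquad s=t/T,\qquad w=v_n/M.
\]
Then $(\log w)_{ss}+N^2\Delta w=0$, and $w\le1$ for $|x|,|s|\le1$.

\smallskip
1) \emph{The solution is small along a ray.} Let $\beta=v_0(0)$, and let $\ell$ be the least integer greater than $2T\sqrt\beta$. Suppose that there are $t_-\in[-T,0]$ and $t_+\in[0,T]$ such that $v_n(t_\pm)>4\beta$ for all $|n|<\ell$. The minimum $m$ of
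\[
 \frac{v_n(t)e^{-t^2/T^2}}{\ell^2-n^2},\qquad |n|<\ell,\quad t_-\le t\le t_+,
\]
is at most $\beta/\ell^2$, so it is not attained at $t_\pm$. At the minimum point,
\[
 (\log v_n)''\ge2/T^2,\qquad \Delta v_n\ge-2em>-2/T^2,
\]
which contradicts (\ref{ell}). Reversing time if necessary, we may therefore assume that for each $t\in[-T,0]$ there is an $n$ with $|n|<\ell$ and $v_n(t)\le4\beta$.

For $t\in[-T/2,0]$, apply Statement \ref{st:osc} with $k=\ell$ to the box $Q(N/2,M)$ centred at $(0,t)$. We obtain
\[
 F(v_0(t)/M)\le F(4\beta/M)+\frac{C}{\sqrt{\log(N/(2\ell))}},\qquad
 \frac{\ell}{N}\le2\sqrt{\frac{\beta}{M}}+\frac1N.
\]
Thus $w(0,s)\le\sigma$ for $-\frac12\le s\le0$, if $M_0$ and $N_0$ are large enough.

Now let $-\frac14\le s<0$. Apply Statement \ref{st:wall} to the segment $0\le n\le\lfloor N\rfloor$ and to its mirror image, on the time interval $[2sT,0]$, with $\mu_0=\sigma M$ and $\mu_1=M$. This gives
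\begin{equation}\label{ray}
 w(x,s)\le\sigma+6|x|/s^2,\qquad |x|\le1,\quad -\tfrac14\le s<0.
\end{equation}

\smallskip
2) \emph{Comparison on the boundary.} Let $R$ be the set of points with $x\in\Integer/N$, $|x|\le1$, $|s|\le\frac14$. Put
\[
 S=\{|x|<\sigma,\ s<-\theta/2\},\qquad
 S^*=\{|x|\le2\sigma,\ s\le-\theta/2\},\qquad R'=R\setminus S.
\]
Choose $\sigma$ so small that
\[
 (2\sigma)^{(q-1)/(q+1)}<4\theta^2,\qquad 49\sigma/\theta^2<V(0,\theta/2).
\]
By (\ref{ray}), we have $w<V(0,\theta/2)$ in $R\cap S^*$. Moreover, the inequality $w(x,s)<V(x,s+\theta)$ holds at the following points of $R'$:
\begin{itemize}
\item in $S^*$ for $|x|<\sigma$, since $s=-\theta/2$ there;
\item in $S^*$ for $|x|\ge\sigma$, since $w\le25|x|/\theta^2<100|x|^{2/(q+1)}$;
\item for $s=-\frac14$, since $|x|\ge\sigma$ there and $w\le97|x|$;
\item for $s=\frac14$ and for $|x|\ge\frac12$, since $V>1$ there by (\ref{V2}).
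\end{itemize}

\smallskip
3) \emph{Comparison in the interior.} We use the sliding method \cite{BN}. Let $\alpha\ge\theta$ be the least number such that $w(x,s)\le V(x,s+\alpha)$ in $R'$. By (\ref{V2}), $\alpha\le\frac12$. Suppose that $\alpha>\theta$. Then equality holds at some point of $R'$, and this point is not among those just listed. If $1/N\le\sigma$, then its two lattice neighbours and a time interval around it lie in $R'$. Hence
\[
 0=(\log w)_{ss}+N^2\Delta w\le(\log V)_{ss}+N^2\Delta V,
\]
where the right-hand side is evaluated at $(x,s+\alpha)$. This point and the segment between its neighbours lie in the compact set
\[
 \{|x|\le1,\ |s|\le1\}\cap\bigl(\{|x|\ge\sigma\}\cup\{s\ge\theta/2\}\bigr)\subset\Omega,
\]
which does not depend on $N$. By uniform continuity of $V_{xx}$ and by (\ref{V1}), the right-hand side is negative if $N_0$ is large enough. This contradiction proves that $\alpha=\theta$.

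\smallskip
In the box $Q(\theta N,\theta^{2\delta}M)$ we have $|x|\le\theta$ and $|s|\le\theta^{1-\delta}$. The bounds in $R'$ and in $R\cap S^*$, together with (\ref{V1}), give there
\[
 w\le C\bigl(\theta^{(1-\delta)/q}+\theta^{2/(2q+1)}\bigr),
\]
where $C$ depends on $q$ only. Both exponents exceed $2\delta$ by the choice of $q$. Hence $w\le\theta^{2\delta}$, provided that $\theta$ was taken small enough.
\end{proof}

\begin{statement}[Liouville theorem]\label{st:Liouville}
Let $v_n>0$ for all $n\in\Integer$, and let $v_n(0)+p_n(0)^2=O(|n|^{2\gamma})$ with $\gamma<1/3$. Then $v_n$ and $p_n$ depend neither on $n$ nor on $t$.
\end{statement}
\begin{proof}
Assume $\gamma\ge0$, fix $\delta\in(\gamma,\frac13)$, and take $\theta,M_0,N_0$ from Statement \ref{st:decay}. For $0<\varepsilon\le M_0N_0^{-2\delta}$, consider the pairs $(N,M)$ on the curve $M=\varepsilon N^{2\delta}$. On this curve, $M\ge M_0$ implies $N\ge N_0$.

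By Statement \ref{st:Cauchy}, we have $v_n\le CN^{2\gamma}$ in $Q(N,CN^{2\gamma})$ for large integers $N$. Hence $v_n\le M$ in $Q(N,M)$ for some pair on the curve with $M\ge M_0$. Statement \ref{st:decay} moves us along the curve, and we apply it until $M$ first becomes less than $M_0$. At this moment $N\ge\theta(M_0/\varepsilon)^{1/(2\delta)}$, and $v_n\le M_0$ in $Q(N,M_0)$. Letting $\varepsilon\to0$, we see that $v_n\le M_0$ everywhere. As noted after Statement \ref{st:osc}, $v_n$ is then constant. By (\ref{toda}), so is $p_n$.
\end{proof}

We can now finish the proof of necessity in Statement \ref{st:main}. The only remaining possibility is $J=\Integer$, which can occur in case (iii) only. By Statement \ref{st:Liouville}, $v_n=v>0$ and $p_n=p$ are constants. The lattice (\ref{ut}) then gives
\[
 u'_{2n}=u_{2n}^2-pu_{2n}-v.
\]
The roots of the right-hand side have opposite signs. A nonconstant solution defined for all $t$ runs from one root to the other and so passes through zero, which is impossible. Thus all $u_{2n}$, and with them $u_{2n+1}=-v/u_{2n}$, are independent of $t$. Equation (\ref{ut}) turns into $u_{n+1}=u_{n-1}$, as required.

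%-------------------------------------------------------------------------------
\section{The critical case $\gamma=1/3$}\label{s:HM}

Hastings and McLeod \cite{HM} proved that the P$_2$ equation $y_{xx}=2y^3+xy$ has a positive solution with negative derivative on the whole real axis. Setting $x=-t$, we obtain a function such that
\[
 y''=2y^3-ty,\qquad y>0,\qquad y'>0,\qquad t\in\Real.
\]
Its B\"acklund transforms satisfy the alternative dP$_1$ equation \cite{FGR},
\begin{equation}\label{dP}
 v_n+v_{n-1}=p_n^2+t,\qquad v_n(p_n+p_{n+1})=n.
\end{equation}
The absence of real poles for solutions of Hastings--McLeod type is known from \cite{CKV}, and a positive solution of (\ref{dP}) with $v_0=0$ was studied in \cite{CLV}. We give a direct proof of the sign properties needed here.

\begin{statement}\label{st:HM}
The lattice (\ref{ut}) has a regular solution such that
\[
 u_0=y,\qquad u_{1-n}=-u_n,\qquad (-1)^nu_n>0,\qquad u_n(0)=O(|n|^{1/3}).
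\]
Its initial data are not 2-periodic.
\end{statement}
\begin{proof}
Put $v_0=y^2$ and $p_1=-p_0=y'/y$. We define the subsequent $v_n,p_{n+1}$ by (\ref{dP}) and prove by induction on $n\ge1$ that, on the whole axis,
\begin{equation}\label{ind}
 v_{n-1}>0,\quad p_n>0,\quad p'_n=2v_{n-1}-p_n^2-t,\quad v'_{n-1}=2p_nv_{n-1}-(n-1).
\end{equation}
This is true for $n=1$. Assuming (\ref{ind}), we find for $v_n=p_n^2+t-v_{n-1}$ that
\[
 p'_n=v_{n-1}-v_n=p_n^2+t-2v_n,\qquad v'_n=n-2p_nv_n.
\]
If $v_n(t_0)\le0$, then the second equation gives $v_n\le-n(t_0-t)$ for $t<t_0$. The first one then gives $p'_n\to+\infty$ as $t\to-\infty$, which contradicts $p_n>0$. Thus $v_n>0$, and $p_{n+1}=n/v_n-p_n$ is smooth. Differentiation yields
\[
 v'_n=v_n(p_{n+1}-p_n)=2p_{n+1}v_n-n,\qquad p'_{n+1}=2v_n-p_{n+1}^2-t.
\]
It remains to show that $p_{n+1}\ge p_n$, that is, $Y'\ge0$ for $Y=\sqrt{v_n}$. The above equations imply
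\[
 Y''=HY,\qquad H=2Y^2-t-\frac{n^2}{4Y^4}.
\]
Let $(t_1,t_2)$ be a maximal interval on which $Y'<0$. The function $H$ strictly decreases on it. If $t_1$ is finite, then $H(t_1)\le0$, so that $Y''<0$ on the interval. Hence $t_2=+\infty$ and $Y$ reaches zero, which is impossible. If $t_1=-\infty$, then $Y$ is bounded away from zero as $t\to-\infty$, so that $Y''\ge2Y^3$ for large negative $t$. Together with $Y'<0$, this forces $Y$ to blow up in finite backward time, which is also impossible. The induction is complete, and $v_n,p_{n+1}$ with $n\ge0$ satisfy (\ref{toda}).

Now set
\[
 u_0=y,\qquad u_{2n+1}=-v_n/u_{2n},\qquad u_{2n+2}=p_{n+1}-u_{2n+1},\qquad n\ge0,
\]
and extend the sequence by $u_{1-n}=-u_n$, which is consistent with $u_1=-y$. The signs alternate, and $u_{-1}+u_0=p_0$. Equation (\ref{ut}) for $u_0$ reads $y'=yp_1$. The equations for $u_1,u_2,\dots$ follow one after another from (\ref{toda}), and those with $n<0$ follow by symmetry.

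At $t=0$, equations (\ref{dP}) give $v_n\le p_n^2$ and $n\ge2v_np_n\ge2v_n^{3/2}$ for $n\ge1$. Hence $v_n=O(n^{2/3})$ and $p_n=O(n^{1/3})$. Since $u_{2n}\ge p_n$, we obtain $|u_{2n+1}|\le p_n$ and $u_{2n+2}\le p_{n+1}+p_n$, which proves the growth estimate. The second equation (\ref{dP}) excludes periodicity.
\end{proof}

This completes the proof of Statement \ref{st:main}.

\begin{remark}
We do not know whether condition (iii) can be relaxed to $u_n(0)=o(|n|^{1/3})$. The sign-changing regular solutions of critical or faster growth are not classified here.
\end{remark}

%-------------------------------------------------------------------------------
\section{Regular solutions of the P$_5$ and P$_3$ reductions}\label{s:P5}

The constraint introduced in \cite{AS} is
\begin{equation}\label{constr}
 E_n:=(r_{n+1}+r_n)(r_n+r_{n-1})u_n-4\bigl(ar_n^2+(-1)^nbr_n+c\bigr)=0,\qquad r_n=2tu_n+n-d.
\end{equation}
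It reduces (\ref{ut}) to P$_5$ if $a\ne0$ and to P$_3$ if $a=0$. For $d\notin\frac12+\Integer$, a solution which is finite at $t=0$ must have the initial data
\begin{equation}\label{data}
 u_n(0)=\frac{a(n-d)^2+(-1)^nb(n-d)+c}{(n-d)^2-1/4}.
\end{equation}
The following description was obtained in \cite{AS} on the basis of numerical experiments.

\begin{statement}\label{st:P5}
Let $d\notin\frac12+\Integer$, and let none of the numbers (\ref{data}) vanish. Equations (\ref{ut}), (\ref{constr}) have a regular solution if and only if these numbers have the same sign. This never happens for $a=0$. For $a=1$ and $|d|<\frac12$, it happens exactly when the polynomial $g(z)=z^2+bz+c$ satisfies
\[
 g(-d)<0,\qquad g(d-1)>0,\qquad g(d+1)>0.
\]
\end{statement}
\begin{proof}
The sequence (\ref{data}) tends to $a$. Therefore it is bounded, and it is 2-periodic only if it is constant. Necessity follows from Statement \ref{st:main}.

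Conversely, if the sign is constant, then Statement \ref{st:positive} provides a bounded regular solution of (\ref{ut}). To check the constraint, set
\[
 G_n=(r_{n+2}+r_{n+1})u_{n+1}-(r_n+r_{n-1})u_n-4a(r_{n+1}-r_n)+4(-1)^nb
\]
and use the identities from \cite[Section 2]{AS}:
\begin{gather*}
 E_{n+1}-E_n=(r_{n+1}+r_n)G_n,\qquad G'_n=u_{n+1}(G_{n+1}+G_n)-u_n(G_n+G_{n-1}),\\
 E'_n=u_n(r_n+r_{n-1})G_n+u_n(r_{n+1}+r_n)G_{n-1}.
\end{gather*}
At $t=0$ we have $E_n=G_n=0$. The quantity $\sup_n|G_n|/(1+|n|)$ is locally bounded in $t$, so it vanishes by Gronwall's lemma. Hence $E_n=0$ for all $t$.

Let $a=0$. If $b\ne0$, then the data alternate for large $n$. If $b=0$, then they change sign at the integer nearest to $d$.

Finally, let $a=1$ and $|d|<\frac12$. The numerator in (\ref{data}) is $g((-1)^n(n-d))$, and the denominator is negative for $n=0$ only. The three inequalities express the positivity of $u_0(0)$ and $u_{\pm1}(0)$. They place both roots of $g$ in $(d-1,d+1)$, whereas the arguments of $g$ for $|n|\ge2$ lie outside this interval.
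\end{proof}

\begin{remark}
The data listed in \cite{AS} for half-integer $d$ and for the half-line also tend to $a$. Therefore, by Statement \ref{st:main}, any change of sign between neighbouring sites in these data produces a singularity as well. In particular, this applies to the Bessel function solutions on the half-line, for which $a=0$ and $b\ne0$.
\end{remark}

%-------------------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{Teschl} G. Teschl. \emph{Jacobi operators and completely integrable nonlinear lattices}. AMS, 2000.

\bibitem{Aggarwal} A. Aggarwal. Asymptotic scattering relation for the Toda lattice. Preprint, 2025.

\bibitem{KXZ} S. Kotani, J. Xu, S. Zhang. Toda flow with unbounded initial data. arXiv:2604.05434.

\bibitem{KY} Y. Kodama, J. Ye. Toda lattices with indefinite metric II: topology of the iso-spectral manifolds. arXiv:solv-int/9609001.

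\bibitem{GS} M. Gekhtman, M. Shapiro. Completeness of real Toda flows and totally positive matrices. \emph{Math. Z.} {\bf 226} (1997) 51--66.

\bibitem{AS} V.E. Adler, A.B. Shabat. Some exact solutions of the Volterra lattice. arXiv:1903.11901.

\bibitem{ASu} V.E. Adler, B.I. Suleimanov. Quasi-stationary solutions of the dP$_{\rm I}$ equation. arXiv:2611.27906.

\bibitem{KM} M. Kac, P. van Moerbeke. On an explicitly soluble system of nonlinear differential equations related to certain Toda lattices. \emph{Adv. Math.} {\bf 16} (1975) 160--169.

\bibitem{Courant} R. Courant. \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}. Interscience, 1950.

\bibitem{BCH} A.P. Bassom, P.A. Clarkson, A.C. Hicks. B\"acklund transformations and solution hierarchies for the fourth Painlev\'e equation. \emph{Stud. Appl. Math.} {\bf 95} (1995) 1--71.

\bibitem{BN} H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} {\bf 22} (1991) 1--37.

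\bibitem{HM} S.P. Hastings, J.B. McLeod. A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation. \emph{Arch. Rational Mech. Anal.} {\bf 73} (1980) 31--51.

\bibitem{FGR} A.S. Fokas, B. Grammaticos, A. Ramani. From continuous to discrete Painlev\'e equations. \emph{J. Math. Anal. Appl.} {\bf 180} (1993) 342--360.

\bibitem{CKV} T. Claeys, A.B.J. Kuijlaars, M. Vanlessen. Multi-critical unitary random matrix ensembles and the general Painlev\'e II equation. \emph{Ann. of Math.} {\bf 168} (2008) 601--641.

\bibitem{CLV} P.A. Clarkson, A.F. Loureiro, W. Van Assche. Unique positive solution for an alternative discrete Painlev\'e I equation. arXiv:1508.04916.

\end{thebibliography}

\end{document}
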